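\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}[theorem]{Open Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\supp}{\operatorname{supp}}

\title{Streaming Bounds for Deterministic Approximate Counting\\ at Every Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{$k$-counter approximate counting}, a deterministic algorithm reads a string in $[k]^n$ once and reports all $k$ frequencies within additive error $\Delta$. Wang \cite{Wan24} proved that error $\frac{n}{3(k-1)}$ needs $\Omega(n/k)^{k-1}$ memory states. We prove lower and upper bounds for all $n$, $k$ and $\Delta$. Let $d\approx\min\{k,n/(2\Delta)\}$ be the number of counters that the standard algorithms use. Our bounds on the number of states match within a constant factor when $d$ is bounded, and within $2^{O(d)}$ when $k=O(d)$. In all cases they differ by at most $\log\log(2k/d)+O(1)$ bits per counter. In particular, error $\eps n$ takes $\Theta_\eps((nk)^d)$ states, whereas the previous lower bound was $\Omega_\eps(n^d+k^d)$. For fixed $k$ and $\eps<\frac1{2(k-1)}$ we also find the exact leading constant.

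The same methods settle both open problems of \cite{Wan24}. Listing the heavy hitters needs $\Omega(k\log(n/k))$ bits even without frequency estimates, and the proposed $\Omega(n)^k$ width bound for $k$-parallel approximate counting is false.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

The \emph{frequency} of a symbol in a string is its number of occurrences. In \emph{$k$-counter approximate counting}, the input is a string in $[k]^n$, and the output must estimate every frequency within additive error $\Delta$. All algorithms in this paper are deterministic and must be correct on every input. Let $W=W(n,k,\Delta)$ be the least number of memory states of a one-pass algorithm that is told its position in the stream. We call $\log W$ the \emph{space complexity}. One state suffices when $\Delta\ge n/2$, so we assume $0\le\Delta<n/2$ and $k\ge2$.

The main theorem of Wang \cite{Wan24} states that $W\ge\Omega(n/k)^{k-1}$ for $\Delta=\frac{n}{3(k-1)}$ and $n\ge3k$. Its general form, \cite[Theorem 4.1]{Wan24}, covers $\Delta\le\frac{n}{2(k-1)}$. It reaches larger errors only by restricting the input to a smaller alphabet, and then the bound no longer grows with $k$.

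We treat the whole range. Throughout the paper, put
\begin{equation}\label{eq.params}
D=\lfloor2\Delta\rfloor,\qquad \theta=D+1,\qquad d=\min\{k-1,\lfloor n/\theta\rfloor\},\qquad r=n-d\theta+1.
\end{equation}
Both $d$ and $r$ are positive integers. The problem can be solved with $d$ counters, by exact counting or by the Misra--Gries algorithm \cite{MG82}. If the stream were $r$ symbols shorter, then $d-1$ counters would suffice.

\begin{theorem}[See Section \ref{sec.cor}]\label{thm.intro}
For all $n,k,\Delta$,
$$W=\Theta_d\left((nk)^{d-1}+k^dr^{d-1}+\frac{k^dr^{d+1}}{n}\right),$$
with constants that depend only on $d$. If $d\to\infty$ and $nk/d^2\to\infty$, then
$$\log W=(1+o(1))\,d\log(nk/d^2).$$
\end{theorem}

For example, fix $\eps\in(0,1/2)$. For all $n\ge n_0(\eps)$ and all $k\ge2$, the theorem gives
$$W(n,k,\eps n)=\Theta_\eps\big((nk)^d\big),\qquad d=\min\{k,\lceil1/(2\eps)\rceil\}-1.$$
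Wang's theorem on $d+1$ symbols gives $\Omega_\eps(n^d)$, and counting outputs gives $\Omega_\eps(k^d)$. These determine the space only up to a factor of two. We show that the two costs multiply, which determines the space up to an additive constant. Theorem \ref{thm.intro} also describes how the exponent falls from $d$ to $d-1$ as $\Delta$ approaches $n/(2d)$.

\subsection{Applications: Other Streaming Problems}

\subsubsection*{Heavy Hitters without Estimates}

In the \emph{heavy hitters list} problem, the input is a string in $[U]^n$. The output is a list of $k$ symbols that includes every symbol of frequency at least $n/k$. Wang proved an $\Omega(k\log(n/k))$ space bound for algorithms that also estimate the listed frequencies, and asked whether it holds for the list alone \cite[Open Problem 7.3]{Wan24}. It does.

\begin{theorem}[See Section \ref{sec.hh}]\label{thm.hh}
Let $U>k\ge2$.
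\begin{enumerate}[(1)]
\item There is an absolute constant $C$ such that, for $n\ge Ck$, the heavy hitters list problem needs $\Omega(k\log(n/k))$ bits.
\item For $n\ge8k^2$, the least number of states is within a factor $2^{O(k)}$ of $(nU/k^2)^{k-1}$ if $k\nmid n$, and of $(nU/k^2)^{k-1}+(U/k)^k$ if $k\mid n$.
\end{enumerate}
\end{theorem}

\subsubsection*{Parallel Approximate Counting}

In \emph{$k$-parallel approximate counting}, the input consists of $n$ vectors in $\{0,1\}^k$, and each coordinate of their sum must be estimated. For error $n/3$, Wang proved that $n^{\Omega(k)}$ states are needed, and asked whether $\Omega(n)^k$ are needed \cite[Open Problem 1.8]{Wan24}. The answer is no for every fixed $k\ge2$.

\begin{theorem}[See Section \ref{sec.par}]\label{thm.par}
Fix $k\ge1$ and $\eps\in(0,1/2)$, and let $\alpha=(1-2\eps)k$. The least number of states for $k$-parallel approximate counting with error $\eps n$ is $\Omega(n^{\lceil\alpha\rceil})$ and $O(n^{\lfloor\alpha\rfloor+1})$. The two bounds match unless $\alpha$ is an integer.
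\end{theorem}

\subsection{Model: Read-once Branching Programs}

As in \cite{Wan24}, the number of states means the width of a read-once branching program (ROBP). Our lower bounds therefore apply to all deterministic one-pass algorithms. Our upper bounds are ROBPs, so they are not charged for the clock or for computing transitions.

\subsection{Sharper Bounds on the Width}

Our main theorem also tracks the dependence on $d$. Put $N=n-dD=r+d-1$ and
$$M_e=\frac1n\binom ke\binom{n-eD}{e+1}\quad(0\le e\le d),\qquad M_*=\binom kd\binom{N-1}{d-1},$$
and let $M=\max\{M_*,M_0,\dots,M_d\}$.

\begin{theorem}[Main theorem]\label{thm.main}
For all $n,k,\Delta$, with absolute implied constants,
$$2^{-O(d)}M\ \le\ W\ \le\ 2^{O(d)}\min\{d,\log(2k/d)\}^d\,M.$$
\end{theorem}

For all $\Delta=O(n/k)$ and $n\ge k$, this determines $W$ within $2^{O(k)}$, which is the precision of Wang's main theorem. At that precision the Misra--Gries algorithm is not always optimal. It uses $\Theta(n/k)^d$ states in the following example.

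\begin{corollary}\label{cor.loglog}
Let $\Delta=n/k$, where $\log n\le k\le\sqrt n$ and $n$ is large. Then $d=k/2-O(1)$ and $W=\Theta\big(\frac{n}{k\log n}\big)^d$.
\end{corollary}

For a fixed alphabet, and errors in the range covered by Wang, we obtain an asymptotic formula. Its lower bound already follows from \cite[Theorem 4.1]{Wan24}. The new part is an algorithm that attains it.

\begin{theorem}[See Section \ref{sec.exact}]\label{thm.exact}
Fix $k\ge2$ and $0<\eps<\frac1{2(k-1)}$. Let $\mu\in(0,1)$ be the solution of
$k\mu^{k-1}-(k-1)\mu^k=(1-2(k-1)\eps)^k$. Then
$$W(n,k,\eps n)=(1+o(1))\frac{(\mu n)^{k-1}}{(k-1)!}.$$
\end{theorem}

Thus the optimal width for estimating the Hamming weight within $n/3$ is $(1-\sqrt8/3+o(1))n$.

Theorem \ref{thm.main} leaves more than $O(1)$ bits per counter undetermined when $d$ and $k/d$ both grow. We have not been able to close this gap.

\begin{openproblem}
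Is $W\le2^{O(d)}M$ for all $n,k,\Delta$?
\end{openproblem}

\subsection{More on Earlier Work}

We label a state by the least and greatest frequencies consistent with it. Such interval labels were used by Ajtai et al.\ \cite{ABJ22} for multiplicative error, and Wang \cite{Wan24} extended them to rectangles. For $k=2$, the formula in Theorem \ref{thm.intro} is essentially \cite[Theorem 1.5]{Wan24}. For very small errors, \cite[Theorem 1.6]{Wan24} gives finer information than our theorems do.

Our algorithms are built from the cancellation step of Misra and Gries \cite{MG82}. The accuracy achievable when memory consists of a given number of counters was studied in \cite{DLM02,BKMT03}. Bounds in that model do not cover arbitrary encodings of the state. Randomized counting takes much less space \cite{Mor78,NY22}. For pseudo-deterministic counting, see \cite{GGS23}.

\subsection{Organization of this Paper}

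Section \ref{sec.overview} explains the ideas and Section \ref{sec.prelim} fixes notation. Section \ref{sec.lb} proves the lower bounds for $k$-counter approximate counting. Section \ref{sec.algo} gives the algorithms and completes the results on that problem. Section \ref{sec.other} treats heavy hitters and parallel counting.

\section{Proof Overview}\label{sec.overview}

\subsection{Paying for Names and Counts Together}

Wang's bound can be applied to each small sub-alphabet separately. The resulting bounds cannot simply be added, because different sub-alphabets may use the same states. We need to find states that reveal which symbols were used.

Let $a_i(v)$ be the least frequency of $i$ among the strings that reach a state $v$. Choose a set $S$ of $d$ symbols and a positive cap $\gamma_i$ for each $i\in S$. An adversary supplies a symbol with $a_i<\gamma_i$ whenever possible, and otherwise supplies one fixed symbol outside $S$. Correctness forces the second case to occur often. When it does, $a$ agrees with $\gamma$ on $S$ and has at most one other nonzero coordinate. So the state determines $(S,\gamma)$ up to $d+1$ choices. This yields the term $k^dr^{d+1}/n$.

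\subsection{Near a Threshold}

That argument bounds the total number of states, which a program may spread over $n$ layers. For $r<\sqrt n$ we need a different argument. We define a potential and consider the last layer in which it is nonnegative at some state. If this layer is $T$ steps from the end, we find $\Omega_d(T^2r^{d-2})$ later states that reveal $S$. The value of $T$ depends on the adversary's choices. We therefore weight each layer by roughly the inverse square of its distance from the end, and then sum. This yields the term $k^dr^{d-1}$.

\subsection{The Algorithms}

Deleting several distinct symbols from the input changes each frequency by at most one. Deleting $d$ at a time needs only $d-1$ counters, but handles a stream that is $r$ symbols too short. To make up the difference, it suffices either to delete $d+1$ symbols on $r$ occasions, or to keep $r$ symbols that are never deleted. Our first stage pursues the first goal. It uses a $d$-th counter only when the number of stored symbols lies in a narrow moving band. If many symbols accumulate, a second stage pursues the second goal.

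\section{Preliminaries}\label{sec.prelim}

\begin{definition}[ROBP]
A length-$n$ ROBP over an alphabet $\Sigma$ has vertex layers $V_0,\dots,V_n$, where $V_0$ contains only the start vertex. For $t<n$, each vertex of $V_t$ has one edge into $V_{t+1}$ for each letter of $\Sigma$. An input follows its edges from the start vertex and receives the output attached to its last vertex. Every vertex is assumed reachable. The width is $\max_t|V_t|$.
\end{definition}

Formally, $W(n,k,\Delta)$ is the least width of a length-$n$ ROBP over $[k]$ whose output is always within $\ell_\infty$-distance $\Delta$ of the frequency vector.

Logarithms are binary, and $0\in\NN$. For $y\in\NN^k$, its \emph{mass} is $|y|=\sum_iy_i$, and $\|y\|_0$ is the size of its support. For $e\le k$, at most $\binom ke\binom{Y+e}{e}$ vectors have $\|y\|_0\le e$ and $|y|\le Y$.

We record three estimates. The standard bounds $(x/e)^e\le\binom xe\le(3x/e)^e$ give
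\begin{equation}\label{eq.scale}
\binom{x'}e\le(3\lambda)^e\binom xe\qquad\text{for integers }0\le e\le x\text{ and }0\le x'\le\lambda x.
\end{equation}
For $e<d$ we have $n-e\theta\ge n/d$, and so
\begin{equation}\label{eq.Me}
\binom ke\binom{n-eD}{e}=\frac{(e+1)n}{n-e\theta}\,M_e\le d^2M_e.
\end{equation}
Finally, $M_d=\frac{N(r-1)}{d(d+1)n}M_*$ and $r^2\le n+N(r-1)$, so
\begin{equation}\label{eq.Md}
(1+r^2/n)M_*\le2M_*+d(d+1)M_d.
\end{equation}

\section{Lower Bounds for \texorpdfstring{$k$}{k}-counter Approximate Counting}\label{sec.lb}

The following two theorems give the lower bound in Theorem \ref{thm.main}.

\begin{theorem}\label{thm.lb1}
$W\ge M_e/(e+1)$ for every $0\le e\le d$.
\end{theorem}

\begin{theorem}\label{thm.lb2}
$W\ge2^{-O(d)}M_*$.
\end{theorem}

In this section we fix a correct ROBP of width $w$.

\subsection{Frequency Labels}

For a vertex $v$, let $a_i(v)$ and $b_i(v)$ be the least and greatest frequency of $i$ among the strings that reach $v$.

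\begin{proposition}[cf.\ {\cite[Section 4.1]{Wan24}}]\label{prop.labels}
Along an edge $v\to v'$ that reads $j$,
$$a_i(v')\le a_i(v)+\mathbf 1_{i=j},\qquad b_i(v')\ge b_i(v)+\mathbf 1_{i=j}.$$
The difference $b_i-a_i$ never decreases along an edge, and it is at most $D$ at every vertex.
\end{proposition}

\begin{proof}
Append $j$ to strings that attain $a_i(v)$ and $b_i(v)$. This proves both inequalities, and monotonicity follows. At a final vertex, one output is within $\Delta$ of both $a_i$ and $b_i$. So the integer $b_i-a_i$ is at most $D$ there, and hence everywhere.
\end{proof}

A \emph{walk} is a directed path in the program. We construct walks by choosing each symbol according to the labels of the current vertex.

\subsection{Proof of Theorem \ref{thm.lb1}}

\begin{proof}
Since $M_0=1$, assume $e\ge1$. Choose an $e$-element set $S\subset[k]$ and positive integers $\gamma=(\gamma_i)_{i\in S}$. Fix a symbol $u\notin S$. Walk from the start vertex, reading some $i\in S$ with $a_i<\gamma_i$ if there is one, and reading $u$ otherwise.

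By Proposition \ref{prop.labels}, $a_i\le\gamma_i$ throughout, so each $i\in S$ is read at most $\gamma_i+D$ times. Hence $u$ is read at least $n-eD-|\gamma|$ times. Each time, the current vertex satisfies
$$a_i=\gamma_i\ \text{ for all }i\in S,\qquad S\subseteq\supp a\subseteq S\cup\{u\}.$$
A vertex arises in this way for at most $e+1$ pairs $(S,\gamma)$, because $S$ is an $e$-subset of $\supp a$, and $\gamma$ is then determined. Moreover,
$$\sum_\gamma\max\{0,n-eD-|\gamma|\}=\binom{n-eD}{e+1},$$
since both sides count the $(e+1)$-tuples of positive integers with sum at most $n-eD$. The layers $V_0,\dots,V_{n-1}$ contain at most $nw$ vertices. Therefore $(e+1)nw\ge\binom ke\binom{n-eD}{e+1}$.
\end{proof}

For a single set $S$, the vertices found in layer $t$ correspond to distinct vectors $\gamma$ with $|\gamma|\le t$. Thus
\begin{equation}\label{eq.wang}
\sum_{t=0}^{n-1}\min\left\{w,\binom te\right\}\ge\binom{n-eD}{e+1}.
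\end{equation}
For $e=k-1$, this is Wang's inequality up to lower-order terms. The gain in Theorem \ref{thm.lb1} comes from controlling $\supp a$, which lets us sum over $S$.

\subsection{The Potential Function}

In this subsection assume $d\ge2$ and $N\ge4d$. Put
$$m=\lfloor N/(2d)\rfloor\ge2,\qquad c=\frac1{4d},\qquad H_t=D-c(n-t).$$
Fix a $d$-element set $S\subset[k]$ and a vector $\gamma\in[m]^S$. We consider only vertices that can be reached by a string over $S$. They satisfy $\supp a\subseteq S$. Call such a vertex \emph{full} if $\supp a=S$.

\begin{definition}
The \emph{markers} of $i\in S$ are $\gamma_i,\gamma_i+m,\gamma_i+2m,\dots$. The symbol $i$ is \emph{blocked} at $v$ if $a_i(v)$ is one of its markers. Define
$$\phi_i(v)=b_i(v)-m\cdot\#\{\text{markers of $i$ smaller than }a_i(v)\}.$$
For $p\in S$ and $v\in V_t$, define
$$\Phi_p(v)=\sum_{i\in S\setminus\{p\}}\phi_i(v)+\min\{b_p(v),H_t\}-t.$$
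The vertex $v$ is \emph{good} if $\Phi_p(v)\ge0$ for some $p\in S$.
\end{definition}

A blocked symbol has $a_i>0$. The following facts follow from Proposition \ref{prop.labels}.
\begin{enumerate}[(P1)]
\item $\phi_i\le b_i$, with equality if $a_i=0$. Also $\phi_i\le b_i-a_i+m\le D+m$.
\item Reading a symbol other than $i$ does not decrease $\phi_i$. Reading $i$ when it is not blocked increases $\phi_i$ by at least one.
\item If $a_i(v')\le a_i(v)+x$ with $x\ge0$, then $\phi_i(v')-\phi_i(v)\ge b_i(v')-b_i(v)-x-m$.
\end{enumerate}

\begin{lemma}[After a good vertex]\label{lem.short}
Suppose $v_0\in V_{t_0}$ is good or is the start vertex. Then at least $N/2$ full vertices in layers $t\ge t_0$ have at least $d-1$ blocked symbols.
\end{lemma}

\begin{proof}
For some $p$, the quantity $F=\sum_{i\ne p}\phi_i+\min\{b_p,D+1\}$ is at least $t_0$ at $v_0$. Walk from $v_0$, reading an unblocked symbol of $S\setminus\{p\}$ if there is one, and reading $p$ otherwise.

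The integer $F$ never decreases. It increases unless all of $S\setminus\{p\}$ is blocked and $b_p>D$. In that case $a_p>0$, so the vertex is full. At the end, (P1) gives $F\le dD+dm\le n-N/2$. Thus at least $N/2$ of the $n-t_0$ steps fail to increase $F$.
\end{proof}

\begin{lemma}[After the last good vertex]\label{lem.long}
Suppose the last layer containing a good vertex is $t_0=n-T$, where $T>32dN$. Then at least $c^5T^2/512$ full vertices in layers $t\ge t_0$ have at least $d-2$ blocked symbols.
\end{lemma}

\begin{proof}
Rename the symbols so that $S=[d]$ and $\Phi_1(v_0)\ge0$ for some $v_0\in V_{t_0}$. Write $H=H_{t_0}=D-cT$.

\emph{Choosing a second symbol.} The successor of $v_0$ under symbol $1$ is not good. By (P2),
$$\sum_{i\ne1}\phi_i(v_0)+\min\{b_1(v_0)+1,H\}<t_0+1.$$
Since $\Phi_1(v_0)\ge0$, the minimum here must be $H$. Consequently
$$\sum_{i\ne1}(D-\phi_i(v_0))>(1-c)T-N-1\ge T/2.$$
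Some summand is at least $T/(2d)=2cT$. After renaming again,
\begin{equation}\label{eq.room}
\phi_2(v_0)\le H-cT.
\end{equation}

\emph{Choosing parameters.} Put $E=\lfloor c^2T/8\rfloor$ and $\ell=\lfloor cT\rfloor$. Since $c^2T>2N/d\ge4m\ge8$, we have
\begin{equation}\label{eq.E}
E\ge c^2T/16,\qquad 3E+m\le\tfrac58c^2T\le c\ell.
\end{equation}
Let $\mathcal Y$ be the set of full vertices in layers $t\ge t_0$ at which $3,\dots,d$ are all blocked. It suffices to prove $|\mathcal Y|>cE^2/2$. Suppose otherwise.

Write $\delta_i(v)=b_i(v)-b_i(v_0)$. By averaging, there are integers $\xi,\zeta\in(E,2E]$ such that at most $cE$ vertices $v\in\mathcal Y$ satisfy
\begin{equation}\label{eq.tie}
\delta_2(v)=\delta_1(v)+\xi\qquad\text{or}\qquad a_2(v)=a_2(v_0)+\zeta.
\end{equation}

\emph{The walk.} Start at $v_0$. If one of $3,\dots,d$ is unblocked, read it. Otherwise take an \emph{active} step: read $2$ if $\delta_2<\delta_1+\xi$ and $a_2<a_2(v_0)+\zeta$, and read $1$ if not. Stop at the first vertex $v\ne v_0$ at which $a_2=0$, or $a_1=0$, or $\ell$ active steps have been taken, or the last layer has been reached.

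Let $v\in V_t$, and let $s\le\ell$ be the number of active steps. Throughout the walk, $a_2\le a_2(v_0)+\zeta$. We claim that at $v$,
\begin{equation}\label{eq.growth}
\delta_1+\delta_2\ge s,\qquad \delta_2\ge\min\{s,E\},\qquad \min\{\delta_2,\delta_1+\xi\}\ge s-cE.
\end{equation}
The first inequality holds because every active step reads $1$ or $2$. For the second, monotonicity of $b_2-a_2$ gives $a_2-a_2(v_0)\le\delta_2$. So every active step taken while $\delta_2<E$ reads $2$. For the third, an active step increases the minimum unless it starts at a vertex satisfying \eqref{eq.tie}. Such a vertex is not $v_0$, so it has $a_1,a_2>0$ and belongs to $\mathcal Y$. There are at most $cE$ such steps.

The last two inequalities in \eqref{eq.growth} imply $\delta_2\ge(1-c)s$. Also $H_t\ge H+cs$, and $\sum_{i\ge3}\phi_i$ has grown by at least $t-t_0-s$. We now rule out each reason for stopping.

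\begin{enumerate}[(1)]
\item Suppose $a_2(v)=0$. By (P1), $\phi_2$ has grown by at least $\delta_2$. Hence
$$\Phi_1(v)-\Phi_1(v_0)\ge\delta_2+\min\{\delta_1,cs\}-s\ge0.$$

\item Suppose $a_1(v)=0$. Then $\phi_1(v)=b_1(v_0)+\delta_1$. By (P1) and \eqref{eq.room}, we have $\min\{b_2(v),H_t\}\ge\phi_2(v_0)+\min\{\delta_2,cT\}$. As $s\le cT$,
$$\Phi_2(v)-\Phi_1(v_0)\ge\delta_1+\min\{\delta_2,cT\}-s\ge0.$$

\item Suppose $s=\ell$. By (P3), \eqref{eq.E} and \eqref{eq.growth}, $\phi_2$ has grown by at least $\ell-3E-m\ge(1-c)\ell$. Also $\delta_1\ge\ell-3E\ge c\ell$. Hence
$$\Phi_1(v)-\Phi_1(v_0)\ge(1-c)\ell+c\ell-\ell=0.$$

\item Suppose $t=n$. By $\Phi_1(v_0)\ge0$ and \eqref{eq.room},
$$\sum_{i\ge3}\phi_i(v)\ge\big(t_0-\phi_2(v_0)-H\big)+T-s\ge n-2H\ge n-2D.$$
But (P1) bounds the left side by $(d-2)(D+m)\le n-2D-N/2$.
\end{enumerate}
In the first three cases $v$ is good, contrary to the choice of $t_0$. The fourth case is impossible.
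\end{proof}

\subsection{Proof of Theorem \ref{thm.lb2}}

\begin{proof}
For each $d$-element set $S$, some input over $S$ contains every symbol of $S$ at least $\theta$ times. Its final vertex has $\supp a=S$. Hence $w\ge\binom kd$, which proves the theorem if $d=1$ or $N<4d$.

Assume now that $d\ge2$ and $N\ge4d$. Give each vertex of $V_t$ the weight $(n-t+N)^{-2}$. The total weight of the program is at most $2w/N$. For fixed $S$ and $\gamma$, let $X_j$ be the total weight of the full vertices with at least $j$ blocked symbols. We claim that
\begin{equation}\label{eq.weight}
X_{d-2}+mX_{d-1}=\Omega(d^{-5}).
\end{equation}

If some layer $t\ge n-32dN$ contains a good vertex or the start vertex, Lemma \ref{lem.short} gives $X_{d-1}\ge(N/2)(33dN)^{-2}$. This implies \eqref{eq.weight}, since $m\ge N/(4d)$. Otherwise $n>32dN$, so $D=(n-N)/d\ge cn$ and the start vertex is good. Lemma \ref{lem.long} then applies. The vertices it provides have weight at least $(2T)^{-2}$ each, so $X_{d-2}\ge c^5/2048$. This proves \eqref{eq.weight}.

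Choose $\gamma$ uniformly at random. The set of full vertices does not depend on $\gamma$. At each of them, the symbols are blocked independently with probability $1/m$. So the left side of \eqref{eq.weight} has expectation at most $d^2m^{2-d}X_0$, and $X_0=\Omega(d^{-7}m^{d-2})$.

Different sets $S$ have disjoint sets of full vertices. Summing over $S$ gives
$$w\ge\Omega(d^{-7})\binom kdNm^{d-2}\ge\Omega(d^{-7})\binom kd\left(\frac N{4d}\right)^{d-1}\ge2^{-O(d)}M_*.\qedhere$$
\end{proof}

\section{Algorithms for Approximate Counting}\label{sec.algo}

Each program in this section maintains a vector $y\in\NN^k$, initially zero. On reading $i$, it \emph{inserts} $i$ by increasing $y_i$ by one. It may then perform cancellations. A \emph{cancellation of size $e$} subtracts one from $e$ distinct positive coordinates.

After $h$ cancellations, the frequency of $i$ lies in $[y_i,y_i+h]$. Thus, if $h<\theta$ at the end, the estimates $y_i+D/2$ are correct, and $\supp y$ contains every symbol of frequency at least $\theta$. Suppose all cancellations have size $d$ or $d+1$, and $s$ of them have size $d+1$. Then $n=|y|+dh+s$, so
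\begin{equation}\label{eq.enough}
|y|+s\ge r\quad\Longrightarrow\quad h<\theta.
\end{equation}

The Misra--Gries algorithm with $e$ counters performs a cancellation of size $e+1$ whenever it can. It is correct if $(e+1)\theta>n$. Using it when $d<k-1$, and exact counting when $d=k-1$, we get
\begin{equation}\label{eq.MG}
W\le\binom kd\binom{n+d}d.
\end{equation}

\subsection{The First Stage}

Fix an integer $j\in[d]$, and put
$$\lambda=d/j,\qquad B_0=\lceil r/j\rceil,\qquad Y=2dB_0.$$
Note that $Y\le2dr$ and $Y\le2\lambda N$. The first stage ends as soon as an insertion makes $|y|=Y$.

\begin{lemma}\label{lem.stage1}
The first stage can be run with $2^{O(d)}\lambda^dM$ states per layer, using cancellations of sizes $d$ and $d+1$ and keeping $\|y\|_0\le d+1$, so that $h<\theta$ on every input on which the stage never ends.
\end{lemma}

\begin{proof}
Suppose first that $8dr>n$. If $k=d+1$, we never cancel. The layer number then determines $y_k$, so we store only the first $d$ coordinates. If $k>d+1$, we run Misra--Gries with $d$ counters. Both choices are correct. The stored vector has at most $d$ nonzero coordinates, and its mass takes at most $Y\le16d^2r^2/n$ values.

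Suppose next that $8dr\le n$. Here we extend the block construction of \cite[Theorem 6.1]{Wan24}. Let $q=\lceil8dr^2/n\rceil\le r$, and divide the stream into phases of length $4dr$. Define the \emph{lead} as $|y|-\tau$, where $\tau$ is the number of symbols inserted in the current phase. After each insertion, do the following.
\begin{enumerate}[(1)]
\item If $\|y\|_0=d+1$, perform a cancellation of size $d+1$.
\item If the lead is now outside the band $(-(d+1)q,\,0]$, perform cancellations of size $d$ until $\|y\|_0<d$.
\end{enumerate}
After these steps, $\|y\|_0\le d$.

Consider a complete phase. After its last insertion, the lead is less than $Y-4dr\le-(d+1)q$. So every phase begins with $\|y\|_0<d$, and it begins with a nonnegative lead. Insertions do not change the lead. While the lead is positive, each step makes at most one cancellation, of size $d$. Hence the first nonpositive value of the lead exceeds $-d$. From then until it leaves the band, the lead changes only through cancellations of size $d+1$, and at least $q$ of these are needed.

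There are at least $n/(8dr)$ complete phases. If the stage never ends, we get $s\ge r$, and \eqref{eq.enough} applies. In any one layer, the states with $\|y\|_0=d$ have at most $(d+1)q$ possible masses.

In both cases, a stored vector has mass less than $Y$. Either it has fewer than $d$ nonzero coordinates, or it has exactly $d$ and one of $O(d^2)(1+r^2/n)$ masses. The number of states in a layer is therefore at most
$$\binom k{d-1}\binom{Y+d-1}{d-1}+O(d^2)\left(1+\frac{r^2}n\right)\binom kd\binom Y{d-1}.$$
We have $Y+d-1\le3\lambda(n-(d-1)D)$, and $Y\le4\lambda(N-1)$ if $d\ge2$. The bound now follows from \eqref{eq.scale}, \eqref{eq.Me} and \eqref{eq.Md}.
\end{proof}

\subsection{The Second Stage}

We give two ways to continue when the first stage ends. The state records which stage is running.

\begin{lemma}[Keeping one large coordinate]\label{lem.one}
$W\le2^{O(d)}d^dM$.
\end{lemma}

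\begin{proof}
Take $j=1$. When the first stage ends, $\max_iy_i\ge2dr/(d+1)\ge r$. At that moment, and after each later insertion, perform cancellations of size $d$ as long as there is one that preserves $\max_iy_i\ge r$. The program is correct by \eqref{eq.enough}.

A further cancellation is available if $\|y\|_0>d$, or if $\|y\|_0=d$ and $\max_iy_i>r$. So the second stage has at most
$$\binom k{d-1}\binom{n+d-1}{d-1}+\binom kd\,dr^{d-1}$$
states. Since $n+d-1\le d(n-(d-1)D)$, the first term is at most $(3d)^dd^2M_{d-1}$. Since $\binom{N-1}{d-1}\ge r^{d-1}/(d-1)!$, the second is at most $d!\,M_*$.
\end{proof}

\begin{lemma}[Keeping a growing reserve]\label{lem.reserve}
If $d\ge2$ and $j\in[d]$, then
$$W\le2^{O(d)}(d/j)^d\binom{k+j-1}jM.$$
\end{lemma}

\begin{proof}
We use the following observation. If $x\in\NN^k$ has $\|x\|_0\le d+1$ and $|x|\ge2dB$, then $\sum_i\lfloor x_i/B\rfloor>d-1$. Hence $x\ge Bz$ coordinatewise for some $z\in\NN^k$ with $|z|=j$.

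A state of the second stage is a triple $(B,z,x)$ representing $y=Bz+x$, where $z,x\in\NN^k$, $|z|=j$, and $B/B_0$ is a power of two. By the observation, we can begin with $B=B_0$. Put
$$e(B)=\lfloor(n-jB)/\theta\rfloor.$$
Since $r\le jB\le n$, we have $0\le e(B)\le d-1$.

Insertions and cancellations act on $x$. If an insertion makes $|x|=4dB$, choose $z'$ with $|z'|=j$ and $2Bz'\le x$, and replace the state by
$$(2B,\ z',\ x-2Bz'+Bz).$$
This leaves $y$ unchanged. At the start of the stage and at the end of each step, perform cancellations of size $e(B)+1$ until $\|x\|_0\le e(B)$. Thus every stored state has $\|x\|_0\le e(B)$ and $|x|<4dB$.

For correctness, consider the final value of $B$. Every cancellation, in either stage, had size at least $e(B)+1>(n-jB)/\theta$. Together they removed at most $n-jB$ symbols. So $h<\theta$.

For a given $B$ with $e(B)=e$, the number of states is at most
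$$\binom{k+j-1}j\binom ke\binom{4dB+e}e\le\binom{k+j-1}j(12\lambda)^dd^2M_e.$$
Here we used $jB\le n-e\theta$, which gives $4dB+e\le4\lambda(n-eD)$, and then \eqref{eq.scale} and \eqref{eq.Me}. For fixed $e\ge1$, doubling $B$ multiplies the left side by at least $3/2$. So the sum over $B$ is at most three times its largest term. For $e=0$ we have $n/2\le n-\theta<jB\le n$, which allows at most one $B$. Summing over $e<d$ and adding the first stage completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The lower bound follows from Theorems \ref{thm.lb1} and \ref{thm.lb2}. Let $L=\log(2k/d)>1$. If $L\ge d$, use Lemma \ref{lem.one}. Otherwise use Lemma \ref{lem.reserve} with $j=\lceil d/L\rceil\le2d/L$. Then $d/j\le L$ and
$$\binom{k+j-1}j\le(6k/j)^j\le(3L\,2^L)^{2d/L}=2^{O(d)}.\qedhere$$
\end{proof}

\subsection{Consequences in Several Regimes}\label{sec.cor}

\begin{corollary}\label{cor.bits}
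If $Q=nk/d^2\ge2$, then
$$(d-1)\log Q-d\log\log Q-O(d)\le\log W\le d\log Q+O(d).$$
\end{corollary}

\begin{proof}
The upper bound follows from \eqref{eq.MG}. For the lower bound, take $e=d-\lceil d/\log Q\rceil$. Then $n-eD\ge(1-e/d)n\ge n/\log Q$. Theorem \ref{thm.lb1} and \eqref{eq.Me} give $W\ge d^{-3}(Q/\log Q)^e$. Finally, $e\log Q\ge(d-1)\log Q-d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.intro}]
We have $M_e=\Theta_d((nk)^e)$ for $e<d$, and $M_*=\Theta_d(k^dr^{d-1})$. Also $M_d=O_d(k^dr^{d+1}/n)$, and \eqref{eq.Md} shows $k^dr^{d+1}/n=O_d(M)$. So the first statement follows from Theorem \ref{thm.main}. The second follows from Corollary \ref{cor.bits}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.loglog}]
Here $d=\lfloor n/\theta\rfloor=k/2-O(1)$. Both $\theta$ and $Q$ are $\Theta(n/k)$, and their logarithms are $\Theta(\log n)=O(d)$. Corollary \ref{cor.bits} gives the lower bound.

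Theorem \ref{thm.main} gives $W\le2^{O(d)}\max_{e\le d}\binom{n-eD}e$. Put $i=d+1-e$ and $x=i/d$. As $d=O(\theta)$, we have $n-eD=O(i\theta)$. Hence
$$\binom{n-eD}e\le2^{O(d)}(x\theta)^e=2^{O(d)}\,\theta\,x^{1-i}\,(x\theta^{1-x})^d.$$
Both $\theta$ and $x^{1-i}$ are at most $2^{O(d)}$, and $x\theta^{-x}\le1/\log\theta$. This gives the upper bound.
\end{proof}

\subsection{The Leading Constant}\label{sec.exact}

\begin{proof}[Proof of Theorem \ref{thm.exact}]
For large $n$ we have $d=k-1$ and $N=\nu n+O(1)$, where $\nu=1-2d\eps$. The function $f(x)=kx^d-dx^k$ increases from $0$ to $1$ on $[0,1]$, and $f(\mu)=\nu^k$.

\emph{Lower bound.} If $w\le(\beta n)^d/d!$ with $\beta\le1$, then the left side of \eqref{eq.wang} for $e=d$ is at most
$$\frac1{d!}\int_0^n\min\{\beta n,t\}^d\,dt=\frac{f(\beta)n^k}{k!}.$$
The right side is $(\nu^k+o(1))n^k/k!$. Hence $\beta\ge\mu-o(1)$.

\emph{The algorithm.} Fix $\beta\in(\mu,1)$, and define
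$$G(x)=\int_0^x\max\{1,(s/(\beta n))^d\}\,ds.$$
If $\nu\le\beta$, then $G(\nu n)=\nu n$. Otherwise $G(\nu n)/n=\beta+(\nu^k-\beta^k)/(k\beta^d)$, which is less than $1$ because $\nu^k<f(\beta)$. In both cases $G(N)\le n-\Omega(n)$.

Let $J=d\lceil n^{0.4}\rceil$ and $B=J\lceil n^{0.2}\rceil$. Write $y=Bz+x$ with $0\le x_i<B$, and put
$$\kappa(y)=G(B|z|)+Jz_1+|x|.$$
Since $G'\ge1$, every insertion increases $\kappa$ by at least one. After the $t$-th insertion, perform cancellations of size $d$ on $x$ as long as $\|x\|_0\ge d$ and $\kappa(y)\ge t+d$. Then $\kappa(y)\ge t$ in layer $t$. At the end, $n\le G(|y|)+o(n)$. So $|y|\ge N\ge r$, and the program is correct by \eqref{eq.enough}.

\emph{The width.} All estimates below are uniform in $t$. A state in layer $t$ has $|y|\le n$ and $|y|\equiv t\pmod d$. The number of states with $\|x\|_0<d$ is $O(n^k/B^2)=o(n^d)$, because two coordinates of $y$ are multiples of $B$. Every other state satisfies $t\le\kappa(y)<t+d$. We count these according to $m=|z|$.

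For fixed $m$, the integer $Jz_1+|x|$ is congruent to $t$ modulo $d$ and lies in a given half-open interval of length $d$. So it is determined. This leaves at most $B^k/J$ choices of $x$, and each determines $z_1$. Moreover,
$$0\le z_2+\dots+z_k=m-z_1\le\zeta_m:=m+\frac{G(Bm)+kB-t}{J}.$$
Thus $m$ contributes at most $(B^k/J)(\zeta_m+d)^{d-1}/(d-1)!$ states.

Let $\tau=G^{-1}(t)$. Every $m$ that occurs has $t-o(n)\le G(Bm)<t+d$, and therefore $Bm=\tau+o(n)$. Since $B/J=o(n/B)$, the corresponding numbers $\zeta_m$ lie in an interval $[0,Z]$ with $Z=(\tau+o(n))/B$. Any two of them differ by at least $\sigma=(1-o(1))G'(\tau)B/J$, and $\sigma=o(n/B)$. Comparing the sum over $m$ with an integral bounds the number of these states by
$$\frac{B^k}{J}\cdot\frac{(Z+d+\sigma)^d}{d!\,\sigma}=\frac{\tau^d}{d!\,G'(\tau)}+o(n^d)\le\frac{(\beta n)^d}{d!}+o(n^d).$$
Since $\beta>\mu$ was arbitrary, the theorem follows.
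\end{proof}

\section{Bounds for Other Streaming Problems}\label{sec.other}

\subsection{Heavy Hitters without Estimates}\label{sec.hh}

Here the alphabet is $[U]$, the list has size $k$, and $\theta=\lceil n/k\rceil$. The labels $b_i$ still satisfy the edge inequality of Proposition \ref{prop.labels}. In a correct program, no vertex has $b_i\ge\theta$ for $k+1$ symbols, because a final vertex reachable from it would have to list them all.

\begin{lemma}\label{lem.hh}
Let $1\le e\le k$, $j=k+1-e$ and $R=\lfloor n/(16k)\rfloor$. Suppose that $R\ge1$ and $\sigma:=n-e\theta-2jR>0$. Every ROBP for the heavy hitters list problem has width
$$w\ge\frac{\sigma}{2^{k+1}n}\cdot\frac{\binom Ue}{\binom ke}\cdot\max\left\{\frac{R^e}{j!},\,R^{e-j}\right\}.$$
\end{lemma}

\begin{proof}
Choose a uniformly random $e$-element set $S\subset[U]$. We use $k+1$ \emph{slots}: one fixed slot for each symbol of $S$, and $j$ free slots. Each slot $p$ receives an independent random offset $\gamma_p$. It is uniform in $\{0,\dots,R-1\}$ for a fixed slot and in $\{R,\dots,2R-1\}$ for a free slot.

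An \emph{assignment} places each symbol of $S$ in its own slot and places distinct symbols outside $S$ in the free slots. At a vertex $v$, a slot $p$ holding $i$ has \emph{height} $\min\{\theta,b_i(v)+\gamma_p\}$. Let $F(v)$ be the maximum, over assignments, of the sum of the $e$ smallest heights. The function $F$ never decreases along an edge. At the start vertex it equals the sum of the fixed offsets.

In every layer $t\le n-|\gamma|$ we have $F<e\theta$. Otherwise some assignment has all heights equal to $\theta$. Reading the symbol in each slot $p$ exactly $\gamma_p$ times would then give $k+1$ labels $b_i\ge\theta$.

Walk from the start vertex for $n-|\gamma|$ steps as follows. At each vertex, take an optimal assignment whose free slots hold $j$ largest labels outside $S$. One exists because $F$ is monotone in the assigned labels. Read the symbol in a slot of least height $h$, noting that $h<\theta$. This increases $F$ unless at least $e+1$ slots have height $h$. In that case, call the vertex a \emph{stall}. The initial and final bounds on $F$ show that there are at least $n-e\theta-2jR=\sigma$ stalls.

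We now bound the probability that a given vertex $v$ is a stall. At a stall some free slot has height $h$. If it holds $u$, then $b_u\le h-R<b_i$ for every $i\in S$. No unassigned symbol has a label above $b_u$, so at most $k$ labels exceed $b_u$. Hence the labels of $S$ all exceed the $(k+1)$-st largest label at $v$. This confines $S$ to a set of at most $k$ symbols that depends only on $v$. The probability of that event is at most $\binom ke/\binom Ue$.

Now condition on $S$, which determines the $j$ largest label values outside $S$. There are at most $j!$ ways to place these values in the free slots, and at most $2^{k+1}$ sets of $e+1$ slots. For each choice, the $e+1$ numbers $b_i+\gamma_p$ agree with probability at most $R^{-e}$. Alternatively, at least $e+1-j$ fixed slots must agree, which has probability at most $2^{k+1}R^{j-e}$. Summing over the at most $nw$ non-final vertices gives
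$$\sigma\le nw\cdot\frac{\binom ke}{\binom Ue}\cdot2^{k+1}\min\{j!R^{-e},R^{j-e}\}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.hh}]
We begin with (2). Apply Lemma \ref{lem.hh} with $e=k-1$ and $j=2$. Then $\sigma\ge n/k-k-4R\ge n/(2k)$, so
$$w\ge2^{-O(k)}(nU/k^2)^{k-1}.$$
If $k\mid n$, every $k$-element set is the only valid list for some input, so also $w\ge\binom Uk$.

For the upper bound, we output $\supp y$, padded to $k$ symbols. If $k\nmid n$, then $k\theta>n$, and Misra--Gries with $k-1$ counters is correct. It has at most $\binom U{k-1}\binom{n+k-1}{k-1}$ states. If $k\mid n$, perform a cancellation of size $k$ whenever there is one that leaves $y\ne0$. Then $h\le(n-1)/k<\theta$. The only additional states are the $\binom Uk$ zero-one vectors of mass $k$. This proves (2).

For a sufficiently large $C$, part (2) implies (1) when $n\ge8k^2$. If $Ck\le n<8k^2$, then $k>C/8$ is large. Take $e=\lceil3k/4\rceil\le0.8k$. Then $\sigma\ge n-(0.8n+k)-n/8\ge n/20$ and $e-j\ge k/2-1$. Lemma \ref{lem.hh} gives $w\ge2^{-O(k)}R^{k/2-1}=(n/k)^{\Omega(k)}$.
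\end{proof}

\subsection{Parallel Approximate Counting}\label{sec.par}

\begin{proof}[Proof of Theorem \ref{thm.par}]
Let $\eta>0$ be a sufficiently small constant depending on $k$ and $\eps$, and let $n$ be large.

\emph{Upper bound.} Put $e=\lfloor\alpha\rfloor+1\le k$ and $\ell=\lfloor en/k\rfloor$. Since $e>\alpha$, we have $(1-2\eps+2\eta)n\le\ell\le n$. We schedule the coordinates by McNaughton's wrap-around rule \cite{McN59}. Number the steps from $0$ to $n-1$, and observe coordinate $i$ at the steps $(i-1)\ell,\dots,i\ell-1$, taken modulo $n$. Each coordinate is observed during at most two intervals, and at most $e$ coordinates are observed at once.

During an interval, count the ones in that coordinate exactly. When the interval ends, round the count down to a multiple of $\lceil\eta n\rceil$ and store it. The stored counts have $O(1)$ possible values, so the width is $O(n^e)$. For each coordinate, their sum falls short of the true count by at most $n-\ell+2\eta n\le2\eps n$. Adding $\eps n$ gives a correct estimate.

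\emph{Lower bound.} Define $a_i$ and $b_i$ using the number of ones in coordinate $i$. Proposition \ref{prop.labels} holds with $\mathbf 1_{i=j}$ replaced by the $i$-th bit of the letter read. Put $e=\lceil\alpha\rceil$ and $R=\lfloor\eta n\rfloor$, and choose $\gamma\in[R]^k$ uniformly. Walk from the start vertex, setting bit $i$ to one exactly when $a_i<\gamma_i$.

Then $a_i\le\gamma_i$ throughout, so bit $i$ is one at most $2\eps n+R$ times. At all other steps $a_i=\gamma_i$. Hence the number of steps at which at least $e$ of these equalities hold is at least
$$\frac{\alpha n-kR-(e-1)n}{k}=\Omega(n).$$
A given vertex satisfies at least $e$ of them with probability at most $\binom keR^{-e}$. Therefore $nw\binom keR^{-e}=\Omega(n)$, and $w=\Omega(n^e)$.
\end{proof}

\end{document}
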